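\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\xp{x_{{I\!\!P}}}
\def\qq{q\bar q}
\def\gev{{\rm GeV}}
\def\eto{{\rm e}}
\def\cF{{\cal F}}

\title{\bf Twist--4 longitudinal diffraction\\ from inclusive structure functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Predictions for the diffractive structure function $F_L^D$ at large $\beta$ are dominated by a twist--4 term which is usually computed from a model of the dipole cross section. We eliminate the model. In the leading order dipole picture with massless quarks, the forward twist--4 term, with all its power corrections, is expressed exactly through the inclusive structure function $F_L$, or through $F_2$. For $\beta>1/2$ it is also bounded from both sides by one integral of $F_L^2$. The lower bound is optimal. At $\beta=1$ the upper bound is $1.303$ times larger, and this factor cannot be reduced below $1.27$. The results hold for any non-negative unintegrated gluon distribution, however strong the saturation effects are.
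\end{abstract}

\section{Introduction}

Diffractive deep inelastic scattering (DDIS) is a rare case of a hard process in which a power suppressed term may exceed the leading one. When the diffractive mass $M$ is small in comparison with the photon virtuality, $M^2\ll Q^2$, the twist--2 contribution dies out. The production of a $\qq$ pair by a longitudinal photon, formally of twist four, survives in this limit \cite{GNZ,Bertini,BEKW,GBW}.

Golec-Biernat and \L{}uszczak \cite{GL} added this term to a DGLAP fit of diffractive parton distributions. They predicted that at large $\beta$ the longitudinal structure function $F_L^D$ lies far above the twist--2 result. The H1 collaboration has since measured $F_L^D$ \cite{H1}, but direct evidence for the twist--4 term is still lacking \cite{CSN}. At the Electron Ion Collider (EIC) a precision of $5$--$10\%$ is expected in the best measured regions \cite{EIC}. It is therefore important to know which part of the prediction follows from the QCD mechanism and which from the saturation model \cite{GBW} used to evaluate it.

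Later dipole analyses replaced that model by more elaborate ones \cite{Marquet,KLMV}, most recently by solutions of the nonlinear small-$x$ evolution equations \cite{LLM,LMR,PRV}. The impact factors are now known at next-to-leading order \cite{NLO}. All these calculations need a parametrised dipole amplitude or initial condition. A disagreement with data can then be blamed either on the parametrisation or on the framework. In \cite{PRV}, for instance, inclusive and diffractive data are described with different values of the interaction strength. Alternatively, the twist--4 term can be written through the square of the gluon density \cite{GNZ,Bertini,HT}. This is a leading logarithmic approximation, in which the scale is ambiguous and an infrared prescription is needed.

Few statements are free of such assumptions. Ewerz and Nachtmann \cite{EN} bounded ratios like $\sigma_L/\sigma_T$, also for diffraction integrated over $M$, using only positivity of the dipole cross section. These bounds do not fix the size or the $\beta$-dependence of $F_L^D$. Kuroda and Schildknecht \cite{KS} derived sum rules which go in the opposite direction to ours: they give the total cross section as a mass integral of the forward amplitudes for spin one diffractive states. Finally, one may try to reconstruct the dipole amplitude itself from inclusive data \cite{HKS}. This inverse problem is ill-posed, and its uniqueness was recently proved for truncated kernels \cite{HIK}.

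We show that the dipole amplitude is not needed. The twist--4 term of \cite{GL} is an explicit quadratic functional of the inclusive $F_L$ or $F_2$, with no free parameter at $t=0$. At large $\beta$ it is confined to a narrow band which is computed from $F_L$ without any unfolding. The band (\ref{eq:main}) and the exact relations (\ref{eq:exactL})--(\ref{eq:series}) are our main results. They turn the prediction of one model into a prediction of the leading order dipole picture as a whole.

Section~\ref{sec:2} collects the known formulae and states our assumptions. In Section~\ref{sec:3} we compare the inclusive and diffractive kernels and invert the inclusive ones. The consequences for $F_L^D$ are drawn in Section~\ref{sec:4}, and the last section contains a summary and the limits of validity.

\section{Basic formulae}
\label{sec:2}

We use the standard variables $\beta=Q^2/(Q^2+M^2)$ and $\xp=x_B/\beta$. As in \cite{GL},
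\be\label{eq:sum}
F_L^D=F_L^{D(tw2)}+F^D_{L\qq}\,,
\ee
where the first term is given by the diffractive parton distributions. Our subject is the second term at vanishing momentum transfer,
\be
\cF_L(\beta,Q^2)\equiv \xp F^D_{L\qq}(\beta,Q^2,\xp,t=0)\,.
\ee
For the dependence $\eto^{-B_D|t|}$ adopted in \cite{GL}, the integral over all $t$ is $\xp F_{L\qq}^{D(3)}=\cF_L/B_D$.

The quarks are massless and $e^2=\sum_f e_f^2$. The symbols $F_L(\mu^2)$ and $F_2(\mu^2)$ denote the light flavour parts of the {\it inclusive} structure functions at virtuality $\mu^2$ and at the Bjorken variable equal to $\xp$. The argument $\xp$ is fixed and will be omitted. We also abbreviate
\be
a=z(1-z)\,,\qquad b=u(1-u)\,,\qquad c=2\beta-1\,,
\ee
and all integrals over $z$ and $u$ run from $0$ to $1$.

\subsection{Dipole cross section}

We assume only that the dipole cross section has the form
\be\label{eq:pos}
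\hat\sigma(r)=\frac{4\pi^3}{e^2}\int dG(l^2)\,\frac{1-J_0(lr)}{l^2}\,,\qquad dG\ge 0\,,
\ee
and that $F_2$ is finite. The measure $dG$ is the unintegrated gluon distribution in a convenient normalisation.

This familiar property follows from the definition of $\hat\sigma$ through unitary Wilson lines $V$. With $\|X\|^2={\rm tr}\,XX^\dagger$, the Plancherel theorem gives
\be
\hat\sigma=\frac1{N_c}\int d^2{\bf x}\,\big\langle\|V({\bf x}+{\bf r})-V({\bf x})\|^2\big\rangle
=\frac{2}{N_c}\int\frac{d^2{\bf l}}{(2\pi)^2}\,\big\langle\|\tilde V({\bf l})\|^2\big\rangle\,(1-\cos{\bf l}\cdot{\bf r})\,,
\ee
where $\tilde V$ is the Fourier transform of $V-1$. Thus (\ref{eq:pos}) holds for every rotationally invariant probability distribution of fields with square integrable $V-1$. The target may be a proton or a nucleus, with any density and any impact parameter profile. The model used in \cite{GL}, $\hat\sigma=\sigma_0\{1-\exp(-r^2Q_s^2/4)\}$, corresponds to
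\be\label{eq:gbw}
dG=\frac{e^2\sigma_0}{4\pi^3}\,\frac{l^2}{Q_s^2}\,\eto^{-l^2/Q_s^2}\,dl^2\,.
\ee
Some phenomenological parametrisations violate (\ref{eq:pos}), see \cite{GP}. They cannot arise from such a distribution of fields and we do not consider them.

\subsection{Twist--4 contribution}

After the substitution $k^2=aQ^2(1-\beta)/\beta$, the twist--4 formula of \cite{GBW,GL} reads
\be\label{eq:tw4}
\cF_L=\frac{3e^2Q^6}{32\pi^4\beta}\int dz\,a^3\,\Phi_0^2\,,\qquad
\Phi_n=\int_0^\infty dr\,r\,K_n(\epsilon r)J_n(kr)\,\hat\sigma(r)\,.
\ee
Here $\epsilon^2=\beta\mu^2$, $k^2=(1-\beta)\mu^2$ and $\mu^2=aQ^2/\beta$. This expression contains all powers of $1/Q^2$ and we keep all of them.

The integral of $rK_0(\epsilon r)J_0(kr)J_0(lr)$ is the azimuthal average of $1/[({\bf k}+{\bf l})^2+\epsilon^2]$. It equals $1/(\mu^2\rho)$, where
\be\label{eq:rho}
\rho^2=(1+s)^2-4(1-\beta)s=1+2cs+s^2\,,\qquad s=l^2/\mu^2\,.
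\ee
Inserting (\ref{eq:pos}) into (\ref{eq:tw4}), we obtain the momentum space form of \cite{NZ,Bertini},
\be\label{eq:FA}
\cF_L=\frac{3\pi^2\beta^3}{2e^2Q^2}\int\frac{dz}{a}\,A_\beta^2\!\left(\frac{aQ^2}{\beta}\right),
\ee
with the amplitude
\be\label{eq:A}
A_\beta(\mu^2)=\int dG(l^2)\,k_\beta(l^2/\mu^2)\,,\qquad
k_\beta(s)=\frac1s\left(1-\frac1\rho\right).
\ee
For $\beta=1$ we use the notation
\be
f(s)\equiv k_1(s)=\frac1{1+s}\,,\qquad A\equiv A_1\,.
\ee

\subsection{Inclusive structure functions}

The same dipole cross section gives \cite{NZ}, with $\epsilon^2=aQ^2$,
\be
\begin{Bmatrix}F_L\\ F_T\end{Bmatrix}
=\frac{3e^2Q^2}{8\pi^4}\int dz\int d^2{\bf r}\,
\begin{Bmatrix}4a^2Q^2K_0^2(\epsilon r)\\ (1-2a)\,\epsilon^2K_1^2(\epsilon r)\end{Bmatrix}\hat\sigma(r)\,,
\ee
and $F_2=F_T+F_L$. In momentum space, one Feynman parameter $u$ leads to the standard integrals
\be
\int d^2{\bf r}\,\epsilon^2\begin{Bmatrix}K_0^2(\epsilon r)\\ K_1^2(\epsilon r)\end{Bmatrix}\big(1-J_0(lr)\big)
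=\pi\int du\,\frac{l^2}{\epsilon^2+b\,l^2}\begin{Bmatrix}b\\ \tfrac12-b\end{Bmatrix}.
\ee
Hence $F_i(Q^2)=\int dG(l^2)\,h_i(l^2/Q^2)$ for $i=L,2$, where
\be\label{eq:h}
h_L(s)=6\int dz\,du\,\frac{ab}{a+sb}\,,\qquad
h_2(s)=\frac34\int dz\,du\,\frac{(1-2a)(1-2b)+8ab}{a+sb}\,.
\ee
Both kernels are superpositions of the functions $f(sb/a)$ with positive weights. Note also that $A$, $F_L$ and $F_2$ grow with the virtuality.

\section{Derivation details}
\label{sec:3}

Since $dG\ge0$, an inequality between the kernels which holds for all $s$ is also an inequality between the observables. In this section we therefore study the kernels.

\subsection{Inclusive kernels}

Let us symmetrise the integrand of $h_L$ in $a$ and $b$. With the help of the identity $(a+sb)(b+sa)=ab(1+s)^2+s(a-b)^2$, we find
\be\label{eq:H}
\frac{h_L(s)}{f(s)}=H(w)\equiv3\int dz\,du\,\frac{a+b}{1+w\,(a-b)^2/(4ab)}\,,\qquad
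w=\frac{4s}{(1+s)^2}\le1\,.
\ee
The function $H$ is decreasing and convex, and $H(0)=1$. The ratio (\ref{eq:H}) thus tends to its supremum, equal to one, for $s\to0$ and $s\to\infty$. Its minimum is at $s=1$.

To compute the minimum we use the Mellin representation
\be\label{eq:mellin}
f(s)=\int_{-\infty}^{\infty}\frac{d\nu\;s^{-1/2+i\nu}}{2\cosh\pi\nu}\,,\qquad
h_i(s)=\int_{-\infty}^{\infty}\frac{d\nu\;s^{-1/2+i\nu}}{2\cosh\pi\nu}\;m_i(\nu)\,.
\ee
The second formula follows by inserting the first one into (\ref{eq:h}). The integrals over $z$ and $u$ become Euler beta functions, and
\begin{align}\label{eq:mL}
m_L&=6\left|B(\tfrac32+i\nu,\tfrac32+i\nu)\right|^2=\frac{3\pi}{8}\,\frac{\nu^2+\frac14}{\nu^2+1}\,\frac{\tanh\pi\nu}{\nu}\,,
\\ \label{eq:m2}
m_2&=\left\{1+\frac{\nu^2+\frac94}{2(\nu^2+\frac14)}\right\}m_L=\frac32\,\frac{\nu^2+\lambda^2}{\nu^2+\frac14}\;m_L\,,
\qquad \lambda=\sqrt{\frac{11}{12}}\,.
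\end{align}
The ratio $m_2/m_L$ is the one known from $k_T$-factorisation \cite{CH}. Now we use
\be
\frac{\nu^2+\frac14}{\nu(\nu^2+1)}=\frac14\int_0^\infty d\eta\,(1+3\eto^{-\eta})\sin\nu\eta\,,\qquad
\int_{-\infty}^\infty d\nu\,\frac{\sinh\pi\nu\,\sin\nu\eta}{\cosh^2\pi\nu}=\frac{\eta}{\pi\cosh(\eta/2)}\,,
\ee
with the first integral taken in the Abel sense. This gives
\be
H(1)=2h_L(1)=\frac3{32}\int_0^\infty d\eta\,\frac{\eta\,(1+3\eto^{-\eta})}{\cosh(\eta/2)}
=\frac3{32}\,\{8C+24(1-C)\}\,,
\ee
where we expanded in powers of $\eto^{-\eta}$, and $C=\sum_{n\ge0}(-1)^n/(2n+1)^2=0.91596\ldots$ is the Catalan constant. We conclude that $h_L\le f\le\kappa h_L$, and so
\be\label{eq:AF}
F_L(\mu^2)\le A(\mu^2)\le\kappa\,F_L(\mu^2)\,,\qquad
\kappa=\frac{4}{3\,(3-2C)}=1.1414\ldots
\ee
Both constants are the best possible, since $dG$ may be concentrated at any value of $s$.

\subsection{Diffractive kernel}

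For $\beta>1/2$ we compare $k_\beta(s)$ with $cf(cs)$, which has the same limits: $c$ at small $s$ and $1/s$ at large $s$. We introduce $v=cs/(1+cs)$ and $\tau^2=(1-c^2)/c^2$. Then $\rho^2=(1+cs)^2(1+\tau^2v^2)$ and
\be
\frac{k_\beta(s)}{cf(cs)}=1+\frac{1-v}{v}\left(1-\frac1{\sqrt{1+\tau^2v^2}}\right).
\ee
The last term is non-negative and does not exceed $\tau^2v(1-v)/2\le\tau^2/8$. Therefore
\be\label{eq:AbA}
c\,A(\mu^2/c)\le A_\beta(\mu^2)\le R_\beta\;c\,A(\mu^2/c)\,,\qquad
R_\beta=1+\frac{\beta(1-\beta)}{2(2\beta-1)^2}\,.
\ee

There is also an exact relation, valid for all $0<\beta\le1$. From $\rho^2=(1+s)^2\{1-(1-\beta)w\}$ we obtain the convergent expansion
\be\label{eq:kexp}
k_\beta=\frac1s\Big\{1-\sum_{n\ge0}(1-\beta)^np_n\Big\}\,,\qquad
p_n=\binom{2n}{n}\frac{s^n}{(1+s)^{2n+1}}\,.
\ee
With $\vartheta=s\,d/ds$, direct differentiation gives
\be
(n+1+\vartheta)(n-\vartheta)\,\frac{s^n}{(1+s)^{2n+1}}=(2n+1)(2n+2)\,\frac{s^{n+1}}{(1+s)^{2n+3}}\,,
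\ee
which means that
\be\label{eq:rec}
(n+1)^2\,p_{n+1}=(n+1+\vartheta)(n-\vartheta)\,p_n\,.
\ee
For $n=0$ this operator annihilates the constant in the curly bracket in (\ref{eq:kexp}). Thus all terms of the expansion are generated from the first one, $(1-p_0)/s=f$. For $n\ge2$ their size is controlled by
\be\label{eq:pn}
0\le\frac{p_n}{s}=4^{-n}\binom{2n}{n}\frac{w^n}{s}\,f\;\le\;\frac38\,\frac{16s}{(1+s)^4}\,f\;\le\;\frac{81}{128}\,f\,.
\ee

\subsection{Inversion of the inclusive kernels}

It remains to express $f$ through $h_L$ or $h_2$. For a function of the virtuality we define the second difference
\be\label{eq:delta}
\Delta_\eta F(\mu^2)=\cosh(\eta/2)\,F(\mu^2)-\tfrac12\left\{\eto^{-\eta/2}F(\eto^{\eta}\mu^2)+\eto^{\eta/2}F(\eto^{-\eta}\mu^2)\right\}.
\ee
It acts on the kernels through $s=l^2/\mu^2$. In particular,
\be
\Delta_\eta f=\cosh(\eta/2)\,\frac{w\sinh^2(\eta/2)}{1+w\sinh^2(\eta/2)}\,f\,.
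\ee
Since $w\le1$, every positive superposition $F$ of rescaled functions $f$ obeys
\be\label{eq:dbound}
0\le\Delta_\eta F\le\frac{\sinh^2(\eta/2)}{\cosh(\eta/2)}\,F\,.
\ee
This applies to $h_i$ and to $F_i$.

In the representation (\ref{eq:mellin}), $\Delta_\eta$ is the multiplication by $\cosh(\eta/2)-\cos\nu\eta\ge0$. For $j>1/2$ and $y=\nu^2$ we have
\be\label{eq:Ej}
E_j(y)\equiv\int_0^\infty d\eta\,\eto^{-j\eta}\{\cosh(\eta/2)-\cos\nu\eta\}=\frac{j\,(y+\frac14)}{(j^2-\frac14)(y+j^2)}\,.
\ee
We expand the inverse multipliers in these functions. By (\ref{eq:mL}) and (\ref{eq:m2}),
\be
\frac1{m_L}=\frac{8}{3\pi^2}\,\frac{y+1}{y+\frac14}\,\pi\nu\coth\pi\nu\,,\qquad
\frac1{m_2}=\frac{16}{9\pi^2}\,\frac{y+1}{y+\lambda^2}\,\pi\nu\coth\pi\nu\,.
\ee
They are meromorphic in $y$ and regular at $y=-1/4$, where they equal $1$ and $0$, respectively. Both have simple poles at $y=-n^2$ for integers $n\ge2$, at which $\pi\nu\coth\pi\nu$ has the residue $-2n^2$. The second one has an additional pole at $y=-\lambda^2$.

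Subtract the value at $y=-1/4$ and divide by $y+1/4$. The resulting functions are $O(|y|^{-1/2})$ on the circles $|y|=(N+\frac12)^2$, so they are equal to the sums of their pole terms. Since $E_j$ has the residue $-j$, we find
\begin{align}
\frac1{m_L}&=1+\int_0^\infty d\eta\,\omega_L(\eta)\{\cosh(\eta/2)-\cos\nu\eta\}\,,\nonumber\\
\frac1{m_2}&=\int_0^\infty d\eta\,\omega_2(\eta)\{\cosh(\eta/2)-\cos\nu\eta\}\,,\label{eq:inv}
\end{align}
with the {\it positive} weights
\begin{align}\label{eq:wL}
\omega_L(\eta)&=\frac{16}{3\pi^2}\sum_{n\ge2}\frac{n(n^2-1)}{n^2-\frac14}\,\eto^{-n\eta}\;\le\;\frac{4}{3\pi^2\sinh^2(\eta/2)}\,,
\\ \label{eq:w2}
\omega_2(\eta)&=\frac{32}{9\pi^2}\sum_{n\ge2}\frac{n(n^2-1)}{n^2-\lambda^2}\,\eto^{-n\eta}+\frac{4\,|\cot\pi\lambda|}{27\pi}\,\eto^{-\lambda\eta}\,.
\end{align}
In addition, (\ref{eq:m2}) can be written as $m_L/m_2=4E_\lambda/(9\lambda)$. We insert these relations into (\ref{eq:mellin}). The double integrals over $\nu$ and $\eta$ converge absolutely because the integrands in (\ref{eq:Ej}) and (\ref{eq:inv}) are non-negative. We obtain
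\be\label{eq:kerinv}
f=h_L+\int_0^\infty\! d\eta\,\omega_L\,\Delta_\eta h_L=\int_0^\infty\! d\eta\,\omega_2\,\Delta_\eta h_2\,,\qquad
h_L=\frac4{9\lambda}\int_0^\infty\! d\eta\,\eto^{-\lambda\eta}\Delta_\eta h_2\,.
\ee
By (\ref{eq:dbound}) all integrands here are non-negative, and the integration over $dG$ may be interchanged with that over $\eta$.

\section{Results}
\label{sec:4}

\subsection{Band for the twist--4 term}

We insert (\ref{eq:AF}) and (\ref{eq:AbA}) into (\ref{eq:FA}). For every dipole cross section (\ref{eq:pos}), every $Q^2$ and $1/2<\beta\le1$, this gives
\be\label{eq:main}
\boxed{\;\cF_L^{\min}\le\cF_L\le\kappa^2R_\beta^2\;\cF_L^{\min}\;}
\ee
where
\be\label{eq:min}
\cF_L^{\min}=\frac{3\pi^2}{2e^2}\,\frac{\beta^3(2\beta-1)^2}{Q^2}\int_0^1\frac{dz}{z(1-z)}\,
F_L^2\big(z(1-z)\,\bar Q^2\big)\,,\qquad
\bar Q^2=\frac{Q^2}{\beta(2\beta-1)}\,.
\ee
The width of the band is shown in the first row of Table~\ref{tab:1}. A relative error $\delta$ of $F_L$ changes its edges by at most a factor $(1\pm\delta)^2$.

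The leading logarithmic substitution $F_L\to e^2\alpha_s\,xg/(3\pi)$ turns (\ref{eq:min}) into the known approximate formula \cite{Bertini,HT}, apart from the scale. We see that, once it is written through $F_L$ at the scale $z(1-z)\bar Q^2$, that formula is a strict lower bound to all orders in $1/Q^2$. It needs no infrared cutoff and remains valid in the saturation region.

The lower bound cannot be improved by a constant factor. For the model (\ref{eq:gbw}) with $Q_s\to\infty$, both $A_\beta(\mu^2)$ and $cF_L(\mu^2/c)$ tend to $e^2\sigma_0\mu^2/(4\pi^3)$ and never exceed this value. Thus $\cF_L/\cF_L^{\min}\to1$.

At $\beta=1$ the upper constant $\kappa^2\simeq1.303$ is nearly optimal. To see this, let $dG$ be concentrated at $l^2=s_0Q^2$. Then $\cF_L^{\min}/\cF_L$ is the average of $H^2(w)$ with the weight $a\,dz/(a+s_0)^2$, where $w=4as_0/(a+s_0)^2$. By convexity, $H^2\le1-(1-\kappa^{-2})w$, and
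\be
\langle w\rangle=4s_0\,\frac{I_2-2s_0I_3+s_0^2I_4}{I_1-s_0I_2}\,,\qquad I_n=\int\frac{dz}{(a+s_0)^n}\,.
\ee
These integrals follow by differentiation from $I_1=(2/d)\ln\frac{d+1}{d-1}$ with $d=\sqrt{1+4s_0}$. For $s_0=9/64$ we have $I_1,\dots,I_4\simeq3.5156,\ 13.602,\ 58.480,\ 278.18$. Hence $\langle w\rangle>0.93$ and $\cF_L/\cF_L^{\min}>1.27$.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l||c|c|c|c|c|}
\hline
$\beta$ & 1 & 0.95 & 0.9 & 0.85 & 0.8\\
\hline\hline
Band (\ref{eq:main}) & 1.31 & 1.39 & 1.50 & 1.67 & 1.95\\
\hline
Finite differences (\ref{eq:cut}), $\eta_0=1/4$ & 1.07 & 1.14 & 1.23 & 1.37 & 1.60\\
\hline
Series (\ref{eq:series}) with exact $A$, $N=2$ & 1 & 1.001 & 1.002 & 1.008 & 1.022\\
\hline
\end{tabular}
\end{center}
\caption{Ratio of the upper to the lower bound on $\cF_L$, rounded upwards. The entries follow from the closed formulae in the text and hold for all $Q^2$ and $\xp$.}
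\label{tab:1}
\end{table}

\subsection{Exact relation}

The remaining width of the band can be removed completely. Integrating (\ref{eq:kerinv}) over $dG$, we find the amplitude at $\beta=1$ in two equivalent forms,
\begin{align}\label{eq:exactL}
A(\mu^2)&=F_L(\mu^2)+\int_0^\infty d\eta\,\omega_L(\eta)\,\Delta_\eta F_L(\mu^2)
\\ \label{eq:exact2}
&=\int_0^\infty d\eta\,\omega_2(\eta)\,\Delta_\eta F_2(\mu^2)\,.
\end{align}
The operator $D=\partial/\partial\ln\mu^2$ acts on a kernel $p(s)/s$ as $1-\vartheta$ acts on $p$. It commutes with the integration over $dG$, since each $|\vartheta^jf|$ is bounded by a multiple of $f$. Thus (\ref{eq:kexp}) and (\ref{eq:rec}) give, for all $0<\beta\le1$,
\be\label{eq:series}
A_\beta=\sum_{n\ge0}(1-\beta)^nA^{(n)}\,,\qquad A^{(0)}=A\,,\qquad
A^{(n+1)}=\frac{(n-1+D)(n+2-D)}{(n+1)^2}\,A^{(n)}\,.
\ee
Together with (\ref{eq:FA}), these equations express the twist--4 term through $F_L$ alone, or through $F_2$ alone. Within the class (\ref{eq:pos}), no freedom is left in forward longitudinal $\qq$ diffraction once $F_2$ is given.

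Both steps can be truncated with a known error. Let $A_{[\eta_0]}$ denote (\ref{eq:exactL}) with the integral restricted to $\eta>\eta_0$, which corresponds to a finite resolution in $\ln Q^2$. By (\ref{eq:dbound}) and (\ref{eq:wL}), the omitted integrand lies between $0$ and $4F_L/(3\pi^2)$. Since $F_L\le A_{[\eta_0]}$,
\be\label{eq:cut}
A_{[\eta_0]}\le A\le\Big(1+\frac{4\eta_0}{3\pi^2}\Big)A_{[\eta_0]}\,.
\ee
The band (\ref{eq:main}) therefore also holds with $F_L$ replaced by $A_{[\eta_0]}$ and $\kappa$ by $1+4\eta_0/(3\pi^2)$. Distant virtualities are suppressed, as the integrand in (\ref{eq:exactL}) is $O(\eto^{-3\eta/2})\,F_L(\mu^2)$ at large $\eta$.

Next, let $S_N$ be the sum of the terms with $n\le N$ in (\ref{eq:series}). For $N\ge1$, eq.~(\ref{eq:pn}) gives
\be
0\le S_N-A_\beta\le\frac{81}{128}\,\frac{(1-\beta)^{N+1}}{\beta}\,A\,.
\ee
For $\beta>1/2$ this is a bound on the relative error, because $A_\beta(\mu^2)\ge cA(\mu^2/c)\ge cA(\mu^2)$. The resulting widths are listed in Table~\ref{tab:1}. Differences and derivatives amplify experimental errors, so these refinements require smoother input than (\ref{eq:main}).

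\subsection{Bounds from fixed virtualities}

The integral (\ref{eq:min}) extends down to small virtualities, where data are scarce. This region can be avoided at the price of a wider band. By (\ref{eq:AbA}), it is enough to bound $J=\int dz\,A^2(a\bar Q^2)/a$.

The integrand of $h_L$ is concave in $b$ and $\int du\,b=1/6$. The Jensen inequality gives $h_L(s)\le\int dz\,a/(a+s/6)$, that is, $F_L(\bar Q^2/6)\le\int dz\,A(a\bar Q^2)$. From the Schwarz inequality and $\int dz\,a=1/6$ we then obtain
\be
J\ge6\left\{\int dz\,A(a\bar Q^2)\right\}^2\ge6\,F_L^2(\bar Q^2/6)\,.
\ee
The first step amounts to keeping only the spin one $\qq$ states, which are those entering the sum rules of \cite{KS}.

The numerator in $h_2$ is positive and its integral over $u$ equals $2/3$ for every $z$. Since $b\le1/4$, we have $h_2(s)\ge\frac12\int dz/(a+s/4)$, that is, $\int dz\,A(a\bar Q^2)/a\le2F_2(\bar Q^2/4)$. Moreover, $A(a\bar Q^2)\le A(\bar Q^2/4)\le\kappa F_L(\bar Q^2/4)$. Altogether, for $\beta>1/2$,
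\be\label{eq:local}
3\,F_L^2(\bar Q^2/6)\;\le\;\frac{e^2Q^2\,\cF_L}{3\pi^2\beta^3(2\beta-1)^2}\;\le\;\kappa R_\beta^2\,F_L(\bar Q^2/4)\,F_2(\bar Q^2/4)\,.
\ee
The left inequality is again saturated for $Q_s\to\infty$.

As an example, take $\beta=0.9$ and $e^2=2/3$, with the values $Q^2=10~\gev^2$ and $B_D=5.5~\gev^{-2}$ used for the final prediction of \cite{GL}. Then (\ref{eq:local}) gives
\be
1.13\,F_L^2(2.3~\gev^2)\;\le\;\xp F_{L\qq}^{D(3)}\;\le\;0.50\,F_L(3.5~\gev^2)\,F_2(3.5~\gev^2)\,.
\ee
Wherever the twist--2 term in (\ref{eq:sum}) is non-negative, the lower bounds apply to the whole $F_L^D$. If $F_L$ is not measured at the required point, it follows from the last relation in (\ref{eq:kerinv}):
\be
F_L(\mu^2)=\frac4{9\lambda}\int_0^\infty d\eta\,\eto^{-\lambda\eta}\,\Delta_\eta F_2(\mu^2)\,.
\ee
This is the ratio of \cite{CH} written in $Q^2$-space. The integrand is non-negative, so $F_2$ on a finite range of virtualities already provides a lower bound on the twist--4 term.

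\subsection{Transverse $\qq$ component}

The same method applies to the component which competes with the twist--4 term at large $\beta$. At $t=0$ it reads \cite{GBW,KLMV}
\be
\cF_T\equiv\xp F^D_{T\qq}=\frac{3e^2Q^6}{128\pi^4\beta}\int dz\,a^2(1-2a)\,\Phi_1^2\,.
\ee
The integral of $rK_1(\epsilon r)J_1(kr)J_0(lr)$ equals $\{1-(s+c)/\rho\}/(2k\epsilon)$. Thus
\be
\Phi_1=\frac{4\pi^3}{e^2\mu^4}\int dG\,t_\beta(s)\,,\qquad
t_\beta=\frac{(s+c)/\rho-c}{s\sqrt{1-c^2}}=\frac{\sqrt{1-c^2}\,(s+2c)}{\rho(s+c)+c\rho^2}\,.
\ee
Let $c\ge0$ and $P=(s+2c)(1+s+cs)$. We have
\be
(1+s)(s+c)+c\rho^2=P-cs\,,\qquad \sqrt\beta\,(1+s)\le\rho\le1+s\,,\qquad P\ge9cs\,.
\ee
The last relation follows from the inequality of arithmetic and geometric means, applied to $s+c+c$ and to $1+s+cs$. The last denominator of $t_\beta$ therefore lies between $\frac89\sqrt\beta\,P$ and $P$. This means that the ratio of $t_\beta$ to $\sqrt{1-c^2}\,f(2\beta s)$ lies between $1$ and $9/(8\sqrt\beta)$. Using (\ref{eq:AF}), we obtain for $\beta\ge1/2$
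\be
\cF_T^{\min}\le\cF_T\le\frac{81\kappa^2}{64\beta}\,\cF_T^{\min}\,,\qquad
\cF_T^{\min}=\frac{3\pi^2}{2e^2}\,\frac{\beta^4(1-\beta)}{Q^2}\int dz\,\frac{1-2a}{a^2}\,F_L^2\!\left(\frac{aQ^2}{2\beta^2}\right).
\ee
Together with (\ref{eq:main}), this bounds the longitudinal to transverse ratio for $\qq$ production from both sides, at each $1/2<\beta<1$.

\section{Conclusions}

We removed the dependence on the dipole model from the twist--4 prediction for $F_L^D$. The forward longitudinal $\qq$ term is given exactly by eqs.~(\ref{eq:FA}) and (\ref{eq:exactL})--(\ref{eq:series}) in terms of one inclusive structure function. For $\beta\ge0.9$, a single integral of $F_L^2$ already fixes it within a factor $1.5$. The enhancement of $F_L^D$ found in \cite{GL} is thus tied to the size of the inclusive $F_L$. It cannot be tuned away by changing the shape of the dipole cross section or its small-$x$ evolution.

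The results are exact within the leading order eikonal formulae for massless quarks, the approximation in which the twist--4 term was used in \cite{GL}. They do not include charm, the next-to-leading order impact factors \cite{NLO}, or the skewness and real part corrections, which may be sizeable \cite{HT}. In the resonance region they can only describe an average over $M$. The integration over $t$ requires the measured slope. We performed no fit to data and left the twist--2 part unchanged.

Measurements of both $F_L$ and $F_L^D$ are planned at the EIC. A twist--4 term outside the band (\ref{eq:main}) would exclude all dipole cross sections (\ref{eq:pos}) at once, and would signal the corrections listed above or a different mechanism of diffraction.

\end{document}
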